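\documentclass[11pt]{amsart}

\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\nxt}{next}

\begin{document}

\title[Parallel algorithms for the LLL without slack]{Parallel algorithms for the Lov\'asz Local Lemma without slack via paths in witness DAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sequential algorithm of Moser \& Tardos (2010) implements the Lov\'asz Local Lemma (LLL) under exactly the hypothesis of the lemma. The parallel algorithms ask for more: the hypothesis must hold with a factor $1+\epsilon$ to spare, and the run-time is proportional to $1/\epsilon$. On an EREW PRAM, the algorithm of Haeupler \& Harris (2017) takes roughly $\epsilon^{-1}\log^2 n$ time, which need not be polylogarithmic under the criterion $epd\le 1$ itself.

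We remove the slack. For arbitrary bad events with $epd\le 1$, we find a configuration avoiding all of them in $O(\log^2 n)$ time on an EREW PRAM with polynomially many processors. We remove the slack from the asymmetric LLL as well. For instances which exceed the LLL criterion by a factor $1+\delta$ and satisfy Shearer's criterion with $\epsilon$-slack, we replace the factor $1/\epsilon$ by $1+\delta/\epsilon$.

The main step is to show that, under the LLL criterion, an execution of the Moser-Tardos algorithm has only polynomially many paths of direct data dependence. However deep the execution is, it can therefore be assembled by tree contraction in logarithmically many rounds.
\end{abstract}

\maketitle

\section{Introduction}
The Lov\'asz Local Lemma (LLL) of Erd\H{o}s \& Lov\'asz \cite{EL} gives local conditions under which a set $\cB$ of $m$ bad events can all be avoided. We work in the usual variable setting. The probability space $\Omega$ consists of $n\geq 2$ independent variables $X_1,\dots,X_n$, and each $B\in\cB$ is determined by the variables in a non-empty set $S_B\subseteq[n]$. We call $A$ and $B$ \emph{dependent}, and write $A\sim B$, if $S_A\cap S_B\ne\emptyset$; in particular $B\sim B$. A configuration \emph{avoids} $\cB$ if it makes every bad event false.

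Suppose that each bad event has probability at most $p$ and is dependent with at most $d$ bad events, counting itself. The \emph{symmetric LLL} states that $\cB$ can be avoided if
\begin{equation}\label{eq:sym}
epd\le 1 .
\end{equation}
The \emph{asymmetric LLL} reaches the same conclusion if there is a function $x:\cB\to(0,1)$ with
\begin{equation}\label{eq:asym}
\forall B\in\cB\qquad P_\Omega(B)\le x(B)\prod_{A\sim B,\ A\ne B}(1-x(A)).
\end{equation}
Moser \& Tardos \cite{MT} proved that under (\ref{eq:asym}) the following procedure stops after at most $\sum_B\frac{x(B)}{1-x(B)}$ resamplings in expectation.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State Sample a configuration $X$ from $\Omega$.
\While{$X$ does not avoid $\cB$}
\State Pick any $B\in\cB$ which is true on $X$, and give the variables in $S_B$ fresh random values.
\EndWhile
\end{algorithmic}
\caption{The Resampling Algorithm}
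\end{algorithm}

\subsection{Previous parallel algorithms}
A criterion holds with \emph{$\epsilon$-slack} if it remains true after all the probabilities are multiplied by $1+\epsilon$. The sequential algorithm needs no slack, but its parallel versions do. Moser \& Tardos resample a maximal independent set (MIS) of true bad events in each round. If $epd(1+\epsilon)\le 1$, then $O(\epsilon^{-1}\log m)$ rounds suffice. With Luby's MIS algorithm \cite{Luby}, this takes $O(\epsilon^{-1}\log^3(mn))$ time on an EREW PRAM and $O(\epsilon^{-1}\log^2(mn))$ time on a CRCW PRAM. Kolipaka \& Szegedy \cite{KS} extended the analysis to the criterion of Shearer \cite{Shearer}.

The closest work to ours is that of Haeupler \& Harris \cite{HH}. They list all the \emph{witness DAGs} which could arise from a table of random values, and then choose among them with a single MIS computation. This reduces the EREW time to $\tilde O(\epsilon^{-1}\log(mn)\log n)$. Their algorithm also applies under Shearer's criterion with $\epsilon$-slack, where its processor count depends polynomially on a further parameter $W'$ (defined in Section~\ref{sec:wd}).

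Both algorithms follow chains of dependent resamplings one step at a time, and both use the slack to show that such chains are short. The LLL criteria do have a small amount of slack built in \cite{HV}. For (\ref{eq:sym}) it has order $1/d$, so the algorithm of \cite{HH} has a time bound of $\tilde O(d\log^2(mn))$. Here $d$ may be as large as $m$.

Later work has gone in other directions. Harris \cite{HarrisLop,HarrisObl} gave parallel algorithms for the lopsided LLL, again with a factor $1/\epsilon$ in the run-time. The deterministic parallel algorithms of \cite{CGH,HH,HarrisDet} assume $epd^{1+\epsilon}\le 1$. Faster distributed algorithms are known under stronger criteria, such as $epd^2\le 1-\epsilon$ in Chung, Pettie \& Su \cite{CPS} and $pd^{1000}<1$ in the recent $\poly(\log\log m)$-round algorithm of Flin et al.\ \cite{FGHMN}. To our knowledge, no polylogarithmic-time PRAM algorithm was known for general bad events under (\ref{eq:sym}) or (\ref{eq:asym}).

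\subsection{Overview of the results}\label{sec:results}
As in \cite{HH}, we access the bad events only through the sets $S_B$ and a \emph{Bad-Event Checker}, which lists the bad events that are true on a given configuration. We assume that the checker, and sampling from $\Omega$, take time $T$ on $\poly(m,n)$ processors. In this introduction we take $T=O(\log(mn))$. An event holds \emph{with high probability} (whp) if it has probability at least $1-(mn)^{-c}$, where $c$ is any desired constant. Each algorithm is given the numerical parameters which appear in its complexity bounds.

In Section~\ref{sec:alg} we show that the factor $\epsilon^{-1}$ in the main theorem of \cite{HH} can be deleted, together with the assumption of slack.

\begin{theorem}\label{thm:sym}
Suppose that $epd\le 1$. There is an EREW PRAM algorithm which whp finds a configuration avoiding $\cB$, using $O(\log^2(mn))$ time and $\poly(m,n)$ processors.
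\end{theorem}

Nothing is assumed about the form of the bad events, the number of variables they involve, or the way they overlap. The same algorithm handles the asymmetric LLL. Like the algorithm of \cite{HH}, it depends on $W'$, which can be exponentially large for unbalanced instances. In Section~\ref{sec:chains} we give a second algorithm which does not.

\begin{theorem}\label{thm:asym}
Suppose that (\ref{eq:asym}) holds, and let
$$
Z=mn+\sum_{B\in\cB}\frac{x(B)}{1-x(B)},\qquad Z'=mn+\sum_{B\in\cB}\ \prod_{A\sim B}\frac1{1-x(A)} .
$$
A configuration avoiding $\cB$ can be found whp within each of the following bounds:
\begin{enumerate}
\item[(a)] $O(\log^2 Z')$ time and $\poly(Z')$ processors on an EREW PRAM;
\item[(b)] $O(\log^3 Z)$ time and $\poly(Z)$ processors on an EREW PRAM;
\item[(c)] $O(\log^2 Z)$ time and $\poly(Z)$ processors on a CRCW PRAM.
\end{enumerate}
\end{theorem}

Thus the LLL has an RNC algorithm whenever the sequential bound of Moser \& Tardos is polynomial in $m$ and $n$.

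In Section~\ref{sec:shearer} we consider instances between the LLL criterion and Shearer's criterion. If the former fails by a factor $1+\delta$ and the latter holds with $\epsilon$-slack, then our run-times are multiplied by $1+\delta/\epsilon$. In the symmetric case this reads as follows.

\begin{theorem}\label{thm:symshearer}
Suppose that each bad event has probability at most $p$ and is dependent with at most $\Delta$ other bad events, where $2\le\Delta\le m$. Suppose that $(1+\epsilon)p\le(\Delta-1)^{\Delta-1}/\Delta^\Delta$ for some $\epsilon\in(0,1]$. Then a configuration avoiding $\cB$ can be found whp on an EREW PRAM using $O\bigl((1+\frac1{\epsilon\Delta})\log^2(mn/\epsilon)\bigr)$ time and $\poly(mn/\epsilon)$ processors. In particular, the conclusion of Theorem~\ref{thm:sym} holds if $ep\Delta\le1$.
\end{theorem}

We do not obtain a run-time polylogarithmic in $1/\epsilon$ throughout Shearer's region; see Section~\ref{sec:open}.

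The table below compares randomized algorithms for the symmetric LLL. It assumes that $m$ and $n$ are polynomially related, and it ignores lower-order factors.

\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
Model & Criterion & Reference & Run-time\\
\hline\hline
\multicolumn{4}{|c|}{Earlier work}\\
\hline
EREW & $epd(1+\epsilon)\le1$ & \cite{MT} & $\epsilon^{-1}\log^3 m$\\
CRCW & $epd(1+\epsilon)\le1$ & \cite{MT} & $\epsilon^{-1}\log^2 m$\\
EREW & $epd^2\le1-\epsilon$ & \cite{CPS} & $\epsilon^{-1}\log^2 m$\\
EREW & $epd(1+\epsilon)\le1$ & \cite{HH} & $\epsilon^{-1}\log^2 m$\\
EREW & $epd\le1$ & \cite{HH} & $d\log^2 m$\\
\hline\hline
\multicolumn{4}{|c|}{This paper}\\
\hline
EREW & $epd\le1$ & Theorem~\ref{thm:sym} & $\log^2 m$\\
\hline
\end{tabular}
\end{center}
\medskip

We do not try to show that chains of resamplings are short. Instead we show that there are few of them. Say that one resampling \emph{supplies} another if the second reads a value written by the first. A DAG of polynomial size can have exponentially many paths. However, every supply path in a witness DAG can be completed to a witness tree, and the DAG and the path can be recovered from this tree with one node marked. The LLL criterion bounds the total weight of all witness trees, so it bounds the number of supply paths as well (Section~\ref{sec:paths}). In other words, an execution of the Resampling Algorithm still has polynomial size after it is unfolded into a tree.

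It is a classical principle that computations with proof trees of polynomial size can be parallelized; see Ruzzo \cite{Ruzzo}, Ullman \& Van Gelder \cite{UVG}, and Miller, Ramachandran \& Kaltofen \cite{MRK}. These results do not apply directly here. A partial execution has no short name, and it must satisfy the global condition that no value is read after being overwritten. We therefore carry out the contraction on explicit lists of partial executions, and use the randomness of the table to show that the lists are short.

\subsection{A more general criterion}
From now on $p:\cB\to(0,1]$ denotes a vector with $P_\Omega(B)\le p(B)$ for all $B$. The following definition is adapted from the assignable sets which Harris \cite{HarrisLop} introduced for the lopsided LLL.

\begin{definition}
A set $I\subseteq\cB$ is \emph{assignable} to $B$ if there is an injective map $f:I\to S_B$ with $f(A)\in S_A$ for all $A\in I$. A vector $q$ satisfies the \emph{assignability criterion} with weights $\mu:\cB\to(0,\infty)$ if
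\begin{equation}\label{eq:assign}
\forall B\in\cB\qquad \mu(B)\ge q(B)\sum_{I\text{ assignable to }B}\ \prod_{A\in I}\mu(A).
\end{equation}
\end{definition}

The sum in (\ref{eq:assign}) is at most $\prod_{A\sim B}(1+\mu(A))$. Hence $p$ satisfies this criterion in both of the cases above:
\begin{align}
\text{under (\ref{eq:sym}), take}\quad & p(B)=\frac1{ed}, && \mu(B)=\frac1d; \label{eq:c1}\\
\text{under (\ref{eq:asym}), take}\quad & p(B)=x(B)\prod_{A\sim B,\ A\ne B}(1-x(A)), && \mu(B)=\frac{x(B)}{1-x(B)}. \label{eq:c2}
\end{align}
The sum is also at most $\prod_{i\in S_B}(1+\sum_{A:\,i\in S_A}\mu(A))$. So our results also cover the variable-by-variable form in which the cluster-expansion criterion of \cite{BFPS,Pegden} is usually applied.

\section{Witness DAGs and schedules}\label{sec:wd}

\subsection{Witness DAGs}
Following \cite{HH}, a \emph{witness DAG} (WD) is a finite directed acyclic graph with nodes labeled by bad events, in which two distinct nodes are joined by an edge if and only if their labels are dependent. We identify isomorphic WDs. For a node $v$ labeled $B$ we write $S_v=S_B$ and $p(v)=p(B)$. We let $G(v)$ denote the subgraph of $G$ induced by the nodes with a path to $v$, including $v$.

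The \emph{weight} of $G$ is $w(G)=\prod_{v\in G}p(v)$, and we write $w_q(G)$ if $p$ is replaced by another vector $q$. Let $\Gamma$ be the set of WDs with a single sink, and let $\Gamma(B)$ consist of those whose sink is labeled $B$. Define
$$
\gamma(B)=\sum_{\tau\in\Gamma(B)}w(\tau),\qquad W=\sum_{B\in\cB}\gamma(B),\qquad W'=\sum_{B\in\cB}\frac{\gamma(B)}{p(B)}.
$$

For each variable $i$, the nodes $v$ with $i\in S_v$ are linearly ordered by the edges.

\begin{definition}[Supply paths]
A node $u$ \emph{supplies} variable $i$ to $v$ if $u$ immediately precedes $v$ in the order for $i$. We call $u$ a \emph{supplier} of $v$ if it supplies some variable to $v$. A \emph{supply path} is a sequence of one or more nodes, each of which is a supplier of the next. We let $\pi(v)$ be the number of supply paths ending at $v$. If $\tau$ has a single sink $v$, we write $\pi(\tau)=\pi(v)$.
\end{definition}

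Thus $\pi(v)=1+\sum_u\pi(u)$, where $u$ ranges over the distinct suppliers of $v$. Any edge can be replaced by a supply path with the same endpoints, by following the order for a shared variable. So $u\in G(v)$ if and only if there is a supply path from $u$ to $v$.

The \emph{stack} of WDs $G_1,\dots,G_k$ is their disjoint union, with an added edge from $u\in G_i$ to $v\in G_j$ whenever $i<j$ and $S_u\cap S_v\ne\emptyset$. The next factorization is standard in the theory of heaps of pieces \cite{Viennot}, and a version of it appears in \cite[Section 6]{HH}.

\begin{proposition}\label{prop:cut}
Let $u_1,\dots,u_k$ be nodes of a WD $G$ which include all of its sinks, and suppose that $u_j\notin G(u_i)$ whenever $i<j$. Let $G_j=G(u_j)-\bigcup_{i<j}G(u_i)$. Then $u_j$ is the only sink of $G_j$, and $G$ is the stack of $G_1,\dots,G_k$.

Consequently, the sum of $w(G)$ over all such tuples $(G,u_1,\dots,u_k)$ in which $u_1,\dots,u_k$ have given labels $B_1,\dots,B_k$ is at most $\gamma(B_1)\cdots\gamma(B_k)$.
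\end{proposition}
\begin{proof}
Every node has a path to a sink, so the graphs $G_j$ partition the nodes. By hypothesis $u_j\in G_j$. A path from a node $z\in G_j$ to $u_j$ cannot meet $G(u_i)$ for $i<j$, since then $z\in G(u_i)$. So the path lies in $G_j$, and $u_j$ is the only sink of $G_j$. No edge enters $G(u_1)\cup\dots\cup G(u_j)$ from outside, so every edge between two parts goes from the lower index to the higher one. Hence $G$ is the stack. In particular $(G_1,\dots,G_k)$ determines the tuple, and $w(G)=\prod_j w(G_j)$.
\end{proof}

\subsection{Schedules and the resampling table}
The resampling tables of \cite{MT,HH} have one stream of values for each variable. To locate the values written by one resampling, one then needs a counter for each of its variables. We index the table differently, so that a resampling has a short name which can be guessed.

\begin{definition}[Schedules]
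A \emph{record} is a pair $v=(B,t)$, where $B\in\cB$ is its label and the integer $t=t(v)\ge1$ is its time. A \emph{schedule} is a finite set of records in which distinct records with the same time have no variable in common.
\end{definition}

We regard a schedule as a WD by directing each edge from the earlier record to the later one. A record $v$ of a schedule $\sigma$ is \emph{tight} if $t(v)$ is one more than the largest time of a supplier of $v$, where the maximum of the empty set is $0$. Equivalently, $t(v)$ is one more than the largest time of an earlier record sharing a variable with $v$. A schedule is determined by its WD and the times of its non-tight records.

The \emph{resampling table} $R$ consists of independent samples from $\Omega$: an initial configuration $R(0)$, and a configuration $R(v)$ for every record $v$.

\begin{definition}[Histories]
Let $v$ be a record of a schedule $\sigma$. For $i\in S_v$, the value which $v$ \emph{sees} is $R(u)_i$ if $u$ supplies $i$ to $v$, and it is $R(0)_i$ if no record does. We call $v$ \emph{true} if its label is true on these values, and \emph{valid} if it is both true and tight. A \emph{history} is a schedule whose records are all valid. We let $\Gamma^R$ denote the set of histories with a single sink.
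\end{definition}

A history, read in order of time, is a partial execution of the Resampling Algorithm with values taken from $R$.

\begin{proposition}\label{prop:prob}
For any schedule $\sigma$ and any $U\subseteq\sigma$, the probability that all records of $U$ are true in $\sigma$ is at most $\prod_{v\in U}p(v)$. In particular $\bE|\Gamma^R|\le W$.
\end{proposition}
\begin{proof}
The entry $R(u)_i$ can be seen only by the successor of $u$ in the order for $i$, and $R(0)_i$ only by the first record in that order. So distinct records see disjoint sets of entries, and these sets do not depend on $R$. This gives the first claim. For the second, each WD corresponds to exactly one schedule whose records are all tight.
\end{proof}

The following property of the table is the one our algorithms need.

\begin{definition}
The table $R$ is \emph{$(H,N)$-tame}, for integers $H,N\ge2$, if every $\tau\in\Gamma^R$ satisfies $|\tau|\le H$ and $\pi(\tau)\le N$.
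\end{definition}

\section{Counting supply paths}\label{sec:paths}
In this section we show that the assignability criterion makes $R$ tame, with $H$ and $N$ both polynomial.

By a \emph{witness tree} we mean a finite rooted unordered tree with nodes labeled by bad events, in which the children of each node labeled $B$ have distinct labels, and these labels form a set assignable to $B$. Its weight is defined as for a WD. We begin with two standard facts, which go back to \cite{MT,Pegden}.

\begin{proposition}\label{prop:trees}
If $q$ satisfies the assignability criterion with weights $\mu$, then the witness trees with root labeled $B$ have total $q$-weight at most $\mu(B)$.
\end{proposition}
\begin{proof}
Let $y_h(B)$ be the total weight of those trees with at most $h$ levels. Then $y_0=0$ and $y_{h+1}(B)=q(B)\sum_I\prod_{A\in I}y_h(A)$, where $I$ ranges over the sets assignable to $B$. By (\ref{eq:assign}) and induction, $y_h\le\mu$ for all $h$.
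\end{proof}

\begin{proposition}\label{prop:canon}
Each $\tau\in\Gamma$ has a spanning tree $\theta(\tau)$, rooted at the sink, such that $\theta(\tau)$ is a witness tree and $\tau$ can be recovered from $\theta(\tau)$.
\end{proposition}
\begin{proof}
Define the depth of a node to be the length of a longest path from it to the sink. Depth strictly decreases along every edge, so nodes of equal depth have no variable in common. Each node other than the sink has an out-neighbor whose depth is smaller by one. Choose as its parent the one whose label comes first in a fixed order on $\cB$.

The children of a node $v$ have pairwise disjoint variable sets, each of which meets $S_v$. So their labels are distinct and form an assignable set. The depth of a node is the same in the tree as in $\tau$. We recover $\tau$ by joining any two nodes with dependent labels, from the deeper node to the shallower one.
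\end{proof}

The trees $\theta(\tau)$ are only some of those counted in Proposition~\ref{prop:trees}. The next result uses the others to pay for the supply paths.

\begin{theorem}\label{thm:paths}
If $q$ satisfies the assignability criterion with weights $\mu$, then for every $H\ge1$,
$$
\sum_{\tau\in\Gamma,\ |\tau|\le H}w_q(\tau)\,\pi(\tau)\ \le\ H\sum_{B\in\cB}\mu(B).
$$
\end{theorem}
\begin{proof}
Let $\tau\in\Gamma$, and let $u_1,\dots,u_k$ be a supply path ending at its sink. Apply Proposition~\ref{prop:cut} to these nodes. The parts are $G_1=\tau(u_1)$ and $G_j=\tau(u_j)-\tau(u_{j-1})$ for $j\ge2$. Form a tree from $\theta(G_1),\dots,\theta(G_k)$ by making $u_{j-1}$ an additional child of $u_j$ for each $j\ge2$. Its root is $u_k$. Mark the node $u_1$.

We claim that this is a witness tree. We only need to check the children of $u_j$ for $j\ge2$. Let $i$ be a variable which $u_{j-1}$ supplies to $u_j$. Any node $z\ne u_j$ of $\tau(u_j)$ with $i\in S_z$ comes before $u_j$ in the order for $i$. So it equals or precedes $u_{j-1}$, and it lies in $\tau(u_{j-1})$. It follows that no child of $u_j$ in $\theta(G_j)$ involves $i$. The label of $u_{j-1}$ therefore differs from their labels, and their assignment can be extended by assigning $i$ to $u_{j-1}$. This proves the claim.

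The marked tree determines both $\tau$ and the path. Indeed, $u_1,\dots,u_k$ is the path in the tree from the mark to the root. Deleting its edges leaves the trees $\theta(G_j)$. These determine the WDs $G_j$, and $\tau$ is their stack.

We thus have an injection from pairs (single-sink WD, supply path to its sink) to marked witness trees. It preserves the weight and the number of nodes. A tree with at most $H$ nodes can be marked in at most $H$ ways, so the result follows from Proposition~\ref{prop:trees}.
\end{proof}

\begin{corollary}\label{cor:tame}
Suppose that $p$ satisfies the assignability criterion with weights $\mu$. Then $\gamma(B)\le\mu(B)$ for all $B$. For any integer $Z\ge\max(2,\sum_B\mu(B))$, the table $R$ is $(Z^2,Z^4)$-tame with probability at least $1-2/Z$.
\end{corollary}
\begin{proof}
The first claim follows from Propositions~\ref{prop:trees} and~\ref{prop:canon}. So $\bE|\Gamma^R|\le W\le Z$.

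If $\tau\in\Gamma^R$, then the schedules $\tau(v)$ for $v\in\tau$ are distinct members of $\Gamma^R$, because each of their records keeps the suppliers it has in $\tau$. Hence $|\tau|\le|\Gamma^R|$. By Markov's inequality, the probability that some $\tau\in\Gamma^R$ has $|\tau|>Z^2$ is at most $1/Z$.

By Proposition~\ref{prop:prob} and Theorem~\ref{thm:paths}, the sum of $\pi(\tau)$ over $\tau\in\Gamma^R$ with $|\tau|\le Z^2$ has expectation at most $Z^3$. It exceeds $Z^4$ with probability at most $1/Z$.
\end{proof}

\section{Consistency of histories}\label{sec:cons}
This section adapts the merging argument of \cite[Sections 3 and 4]{HH} to schedules. With our indexing, the merge of two histories is just their union.

We will often use the following observation. Suppose that $v\in\rho\subseteq\sigma$, and that $\rho$ contains every supplier of $v$ in $\sigma$. Then each variable of $v$ has the same supplier in $\rho$ as in $\sigma$, or has none in either. So $v$ is valid in $\rho$ if and only if it is valid in $\sigma$.

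\begin{definition}[Prefixes and consistency]
A subset $\rho$ of a schedule $\sigma$ is a \emph{prefix} of $\sigma$ if it contains all the suppliers, in $\sigma$, of each of its records. Two histories are \emph{consistent} if their union is a schedule of which both are prefixes.
\end{definition}

Each $\sigma(v)$ is a prefix of $\sigma$. By the observation, a prefix of a prefix is a prefix, and a prefix of a history is a history. If $v$ belongs to a history $\sigma$, then $\sigma(v)\in\Gamma^R$, and tightness gives $t(v)\le|\sigma(v)|$. Therefore
\begin{equation}\label{eq:tame}
\text{if $R$ is $(H,N)$-tame, every record $v$ of every history has $t(v)\le H$ and $\pi(v)\le N$.}
\end{equation}

\begin{proposition}\label{prop:merge}
Any two prefixes of a history are consistent. Conversely, the union of a finite family of pairwise consistent histories is a history, and each member of the family is a prefix of it.
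\end{proposition}
\begin{proof}
If $\rho,\rho'$ are prefixes of a history $\sigma$, then each record of $\rho\cup\rho'$ has the same suppliers there as in $\sigma$. So both are prefixes of $\rho\cup\rho'$.

Now let $\sigma$ be the union of a pairwise consistent family. It is a schedule, since that is a condition on pairs of records. Suppose that $u$ supplies $i$ to $v$ in $\sigma$, and take members $\rho\ni v$ and $\rho'\ni u$ of the family. Then $u$ also supplies $i$ to $v$ in $\rho\cup\rho'$, so $u\in\rho$ by consistency. Thus every member is a prefix of $\sigma$, and so every record is valid in $\sigma$.
\end{proof}

The \emph{final configuration} $X^\sigma$ of a history $\sigma$ is given by $X^\sigma_i=R(u)_i$, where $u$ is the latest record of $\sigma$ with $i\in S_u$. If there is no such record, then $X^\sigma_i=R(0)_i$. Let $\ell_\sigma(B)$ be the largest time of a record of $\sigma$ which shares a variable with $B$, or $0$ if there is none. Define the record
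$$
\nxt_\sigma(B)=(B,\,1+\ell_\sigma(B)).
$$

\begin{proposition}\label{prop:extend}
Let $\sigma$ be a history, let $B$ be true on $X^\sigma$, and let $v=\nxt_\sigma(B)$. Then $v\notin\sigma$, and $\sigma\cup\{v\}$ is a history with prefix $\sigma$.
\end{proposition}
\begin{proof}
The record $v$ is later than every record of $\sigma$ sharing a variable with it. So it is not in $\sigma$, adding it gives a schedule, and it supplies nothing. It is tight by definition. It sees the values of $X^\sigma$, so it is true.
\end{proof}

\begin{proposition}\label{prop:mis}
Suppose that $\Gamma^R$ is finite, and let $\sigma$ be the union of a maximal pairwise consistent family $\mathcal I\subseteq\Gamma^R$. Then $X^\sigma$ avoids $\cB$.
\end{proposition}
\begin{proof}
Suppose that $B$ is true on $X^\sigma$. Let $v=\nxt_\sigma(B)$ and $\sigma^+=\sigma\cup\{v\}$. Then $\sigma^+(v)\in\Gamma^R$. This history and all members of $\mathcal I$ are prefixes of $\sigma^+$, so they are pairwise consistent. By maximality $\sigma^+(v)\in\mathcal I$, which contradicts $v\notin\sigma$.
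\end{proof}

\section{A parallel algorithm without slack}\label{sec:alg}
By Proposition~\ref{prop:mis}, it is enough to list $\Gamma^R$ and compute one MIS. The algorithm of \cite{HH} grows its WDs from their sources, by one node in each round. We will instead build all parts of a history at the same time. A piece from the middle of a history need not be a history, so we allow a few records which are not yet known to be valid.

\subsection{Fragments}

\begin{definition}[Fragments]
A record of a schedule is \emph{exceptional} if it is a sink or is not valid. A \emph{fragment} is a non-empty schedule which has all times at most $H$ and has at most three exceptional records.
\end{definition}

\begin{proposition}\label{prop:frag}
The expected number of fragments is at most $\sum_{k=1}^3(HW')^k$.
\end{proposition}
\begin{proof}
A fragment has $k\in\{1,2,3\}$ exceptional records. List them as $u_1,\dots,u_k$ in non-decreasing order of time. Together with the WD $G$ of the fragment, they satisfy the hypothesis of Proposition~\ref{prop:cut}. All other records are tight, so each tuple $(G,u_1,\dots,u_k)$ arises in this way from at most $H^k$ schedules.

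For any one of these schedules, the probability that all the other records are true is at most $w(G)/\prod_jp(u_j)$, by Proposition~\ref{prop:prob}. By Proposition~\ref{prop:cut}, the total contribution for a given $k$ is at most
$$
H^k\sum_{B_1,\dots,B_k}\ \prod_{j=1}^k\frac{\gamma(B_j)}{p(B_j)}=(HW')^k .
$$
Summing over $k$ gives the result.
\end{proof}

\subsection{Enumerating histories by unions}
The algorithm repeatedly takes pairwise unions, and keeps those which are fragments.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State Sample $R(0)$, and sample $R(v)$ for every record $v$ with $t(v)\le H$.
\State Let $F_0$ be the set of all schedules consisting of one or two such records.
\For{$k=1,\dots,K$, where $K=3\lceil\log_{3/2}N\rceil$}
\State Let $F_k$ be the set of all fragments of the form $\sigma\cup\sigma'$ with $\sigma,\sigma'\in F_{k-1}$.
\EndFor
\State Find a maximal pairwise consistent family $\mathcal I$ among the single-sink histories in $F_K$.
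\State Output the final configuration of the union of $\mathcal I$.
\end{algorithmic}
\caption{Assembling histories from fragments}\label{alg:union}
\end{algorithm}

Every member of $F_0$ is a fragment. Taking $\sigma=\sigma'$ shows that $F_{k-1}\subseteq F_k$.

\begin{proposition}\label{prop:enum}
If $\tau\in\Gamma^R$ satisfies $|\tau|\le H$ and $\pi(\tau)\le N$, then $\tau\in F_K$.
\end{proposition}
\begin{proof}
All times in $\tau$ are at most $H$. If $|\tau|=1$, then $\tau\in F_0$, so assume $|\tau|>1$.

Unfold $\tau$ into a rooted tree $U$, whose vertices are the supply paths ending at the sink. The root is the path consisting of the sink alone. The parent of any other path is obtained by deleting its first record. Let $\phi(a)$ be the first record of the path $a$. Then $U$ has $\pi(\tau)$ vertices, $\phi$ maps $U$ onto $\tau$, and $\phi$ maps the children of $a$ onto the suppliers of $\phi(a)$.

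We use a balanced decomposition of $U$, of the kind familiar from tree contraction and top trees \cite{MR,AHLT}. A \emph{cluster} is a connected subgraph $C$ of $U$ with at least one edge. A vertex of $C$ is a \emph{terminal} if it is the root of $U$ or is incident with an edge of $U$ outside $C$. If $a\in C$ is not a terminal, then $C$ contains its parent and all of its children. In that case $\phi(a)$ is not a sink of the schedule $\phi(C)$. It is also valid there, since $\phi(C)$ contains all its suppliers in $\tau$. Therefore
\begin{equation}\label{eq:cluster}
\text{if a cluster $C$ has at most three terminals, then $\phi(C)$ is a fragment.}
\end{equation}

A \emph{branch} of $C$ at a vertex $z$ consists of a component of $C-z$, together with $z$ and the edge joining them. A non-empty union of branches at $z$ is a cluster, and each of its terminals is either $z$ or a terminal of $C$.

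We now show by induction on $j$ that \emph{if $C$ has at most two terminals and at most $(3/2)^j$ edges, then $\phi(C)\in F_{3j}$}. The proposition follows by taking $C=U$.

If $C$ is a single edge, then $\phi(C)\in F_0$. This covers the case $j=0$. Suppose that $C$ has $s\ge2$ edges, and let $z$ be a centroid of $C$. Each branch at $z$ has at most $\lfloor(s+1)/2\rfloor\le2s/3$ edges. If some branch has at least $s/3$ edges, call it $D_1$. Otherwise, form $D_1$ by collecting branches until they first have at least $s/3$ edges in total. Let $D_2$ be the union of the remaining branches. Each of $D_1,D_2$ has at most $2s/3\le(3/2)^{j-1}$ edges and at most three terminals. By (\ref{eq:cluster}), it suffices to show that $\phi(D)\in F_{3j-1}$ for $D=D_1,D_2$.

If $D$ has at most two terminals, this follows from the induction hypothesis. Suppose that it has three. Let $y$ be their median, that is, the vertex lying on all three paths between pairs of terminals. Each branch of $D$ at $y$ contains at most one terminal other than $y$. So we can group the branches into two or three clusters, each containing exactly one terminal of $D$ other than $y$. Each of these clusters has at most two terminals, so its image lies in $F_{3j-3}$ by the induction hypothesis. The union of any two of them has at most three terminals, and so does $D$. By (\ref{eq:cluster}), two more iterations produce $\phi(D)$.
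\end{proof}

\subsection{Complexity of the algorithm}
We use the theorem of Luby \cite{Luby} that an MIS of a graph on $V$ vertices can be found with $\poly(V)$ processors in $O(\log^2V)$ time on an EREW PRAM, deterministically. On a CRCW PRAM, his randomized algorithm takes $O(\log V)$ time with probability $1-V^{-c}$, for any constant $c$.

\begin{proposition}\label{prop:algA}
Let $Z\ge\max(mn,H,W')$. Algorithm~\ref{alg:union} can be run on an EREW PRAM using $\poly(Z)$ processors and $O((T+\log Z)\log N+\log^2Z)$ time. It fails to find a configuration avoiding $\cB$ with probability at most $1/Z+P(R\text{ is not $(H,N)$-tame})$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:frag} and Markov's inequality, with probability at least $1-1/Z$ there are at most $3Z^7$ fragments. We abort if some $F_k$ is larger than this.

Store a schedule as a vector of $mH$ bits. In one iteration we treat all pairs $\sigma,\sigma'$ in parallel. We test whether the union is a schedule, and we find its suppliers, its sinks and its tight records. This takes $O(\log Z)$ time, including the time to copy the data. We make one call to the checker for each record of each union, all in parallel, using $R(0)$ for the variables which the record does not involve. Duplicates are removed by comparing all pairs and taking prefix sums. So an iteration takes $O(T+\log Z)$ time.

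The family $\mathcal I$ is an MIS of the graph which joins inconsistent histories. This graph is built in $O(\log Z)$ time and the MIS is found in $O(\log^2Z)$ time.

If $R$ is tame, then by Proposition~\ref{prop:enum} the single-sink histories in $F_K$ are exactly the members of $\Gamma^R$. The output then avoids $\cB$ by Proposition~\ref{prop:mis}.
\end{proof}

\begin{theorem}\label{thm:mainA}
Suppose that $p$ satisfies the assignability criterion with weights $\mu$, and let $Z'\ge mn+\sum_B\mu(B)/p(B)$. Then a configuration avoiding $\cB$ can be found whp on an EREW PRAM using $O((T+\log Z')\log Z')$ time and $\poly(Z')$ processors.
\end{theorem}
\begin{proof}
Let $Z_0$ be a sufficiently large constant power of $\lceil Z'\rceil$. We have $\sum_B\mu(B)\le Z_0$. By Corollary~\ref{cor:tame}, $W'\le Z_0$, and $R$ is $(Z_0^2,Z_0^4)$-tame with probability at least $1-2/Z_0$. Apply Proposition~\ref{prop:algA} with $Z=H=Z_0^2$ and $N=Z_0^4$.
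\end{proof}

Under (\ref{eq:c1}) we have $\mu(B)/p(B)=e$, which gives Theorem~\ref{thm:sym}. Under (\ref{eq:c2}) we have $\mu(B)/p(B)=\prod_{A\sim B}(1-x(A))^{-1}$, which gives Theorem~\ref{thm:asym}(a).

\section{An algorithm for unbalanced instances}\label{sec:chains}
The parameter $W'$ enters because Algorithm~\ref{alg:union} tries every possible combination of suppliers for a record. We now avoid this by keeping a single history $\sigma$ and extending it in phases. Each phase explores only those extensions in which a record has at most one supplier outside $\sigma$. This corresponds to the rake and compress operations of Miller \& Reif \cite{MR}.

\subsection{Chains of resamplings}
Fix a history $\sigma$. A record $(A,t)$ is \emph{new} if $\ell_\sigma(A)<t\le H$.

\begin{definition}[Segments and chains]
There is a \emph{link} from a new record $u=(A,t)$ to a new record $v=(B,t')$ if the following conditions hold:
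\begin{enumerate}
\item $A\sim B$ and $t'=1+\max(t,\ell_\sigma(B))$;
\item $B$ is true on the configuration which agrees with $R(u)$ on $S_A$ and with $X^\sigma$ elsewhere.
\end{enumerate}
A \emph{segment} is a sequence $v_0,\dots,v_k$ of new records, with $k\ge0$, such that each record is linked to the next and, for every variable $i$, the indices $j$ with $i\in S_{v_j}$ are consecutive. It is a \emph{chain} if also $v_0=\nxt_\sigma(B)$ for some $B$ which is true on $X^\sigma$.
\end{definition}

Times increase along a segment, so we may identify it with its set of records. A contiguous part of a segment is a segment, and an initial part of a chain is a chain.

\begin{proposition}\label{prop:segment}
Let $C=\{v_0,\dots,v_k\}$ be a segment. Then $\sigma\cup C$ is a schedule with prefix $\sigma$, in which $v_0$ sees the values of $X^\sigma$. For $j\ge1$, the record $v_j$ is valid and its only supplier outside $\sigma$ is $v_{j-1}$. If $C$ is a chain, then $\sigma\cup C$ is a history.
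\end{proposition}
\begin{proof}
A new record is later than every record of $\sigma$ sharing a variable with it. This gives the first claim. Let $j\ge1$ and $i\in S_{v_j}$. If $i\in S_{v_{j-1}}$, then $v_{j-1}$ supplies $i$ to $v_j$. Otherwise no earlier record of $C$ involves $i$, so $v_j$ sees $X^\sigma_i$. The two conditions for a link now say that $v_j$ is tight and true. In a chain, $v_0$ is tight and true as well.
\end{proof}

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State Sample $R(0)$, and sample $R(v)$ for every record $v$ with $t(v)\le H$. Set $\sigma=\emptyset$.
\For{$1+\lfloor\log_2N\rfloor$ phases}
\State List all chains for $\sigma$.
\State Find a maximal family $\mathcal C$ of chains whose histories $\sigma\cup C$ are pairwise consistent.
\State Add to $\sigma$ all records of the chains in $\mathcal C$.
\EndFor
\State Output $X^\sigma$.
\end{algorithmic}
\caption{Resampling by chains}\label{alg:chain}
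\end{algorithm}

By Proposition~\ref{prop:merge}, each phase produces a history which has the previous one as a prefix.

\subsection{The number of phases}

\begin{proposition}\label{prop:two}
Suppose that $R$ is $(H,N)$-tame and that a phase turns $\sigma$ into $\sigma'$. Let $B$ be true on $X^{\sigma'}$, and let $v=\nxt_{\sigma'}(B)$. Then in the history $\sigma^+=\sigma'\cup\{v\}$, the record $v$ has at least two suppliers in $\sigma'-\sigma$.
\end{proposition}
\begin{proof}
By (\ref{eq:tame}) we have $t(v)\le H$, so $v$ is new for $\sigma$. Since $\sigma$ is a prefix of $\sigma'$, any variable of $B$ which occurs in $\sigma'-\sigma$ is supplied to $v$ by a record of $\sigma'-\sigma$. Suppose that $v$ has at most one such supplier. We construct a chain $C$ for $\sigma$, containing $v$, such that $\sigma\cup C$ is a prefix of $\sigma^+$.

If there is no such supplier, then no variable of $B$ occurs in $\sigma'-\sigma$. So $B$ is true on $X^\sigma$ and $v=\nxt_\sigma(B)$. We take $C=\{v\}$.

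Otherwise let $u$ be the only such supplier. Then $u$ supplies all of $S_B\cap S_u$, and no variable of $S_B-S_u$ occurs in $\sigma'-\sigma$. Hence $\ell_{\sigma'}(B)=\max(t(u),\ell_\sigma(B))$, and there is a link from $u$ to $v$. Take a chain of $\mathcal C$ containing $u$, and let $C'$ be its initial part ending at $u$. Each variable of $B$ either lies in $S_u$ or does not occur in $C'$, so $C=C'\cup\{v\}$ is a chain. By Propositions~\ref{prop:segment} and~\ref{prop:merge}, $\sigma\cup C'$ is a prefix of $\sigma'$, and hence of $\sigma^+$. It contains all the suppliers of $v$. So $\sigma\cup C$ is a prefix of $\sigma^+$.

The histories of the chains in $\mathcal C$ are also prefixes of $\sigma^+$, so $\sigma\cup C$ is consistent with all of them. By maximality $C\in\mathcal C$, which contradicts $v\notin\sigma'$.
\end{proof}

\begin{corollary}\label{cor:phases}
If $R$ is $(H,N)$-tame, then the output of Algorithm~\ref{alg:chain} avoids $\cB$.
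\end{corollary}
\begin{proof}
We claim that each record $v$ added in phase $k$ has $\pi(v)\ge2^{k-1}$. This is clear for $k=1$. By Proposition~\ref{prop:two}, the first record of a chain added in phase $k+1$ has two suppliers which were added in phase $k$. So it has $\pi(v)\ge2^k$, and $\pi$ increases along the chain. This proves the claim.

In the same way, if some $B$ is true at the end of phase $k$, then Proposition~\ref{prop:extend} gives a history with a record $v$ such that $\pi(v)\ge2^k$. For $k=1+\lfloor\log_2N\rfloor$ this contradicts (\ref{eq:tame}).
\end{proof}

\subsection{Listing the chains}
We list the chains by doubling the length of segments, so we need to know that there are few segments. The history $\sigma$ depends on $R$ in a complicated way. We therefore prove a bound which holds for all histories at once.

\begin{proposition}\label{prop:segcount}
There is a function $Y$ of $R$, with $\bE[Y]\le mH^2(W+W^2)$, such that every history $\sigma$ has at most $mH+Y$ segments.
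\end{proposition}
\begin{proof}
Consider triples $(\tau,u,u')$, where $\tau$ is a single-sink schedule, and $u\in\tau$ and $u'\notin\tau$ are records of time at most $H$. Call such a triple \emph{good} if
\begin{enumerate}
\item every record of $\tau$ other than $u$ is valid, and
\item the label of $u$ is true on the values which $u$ sees in $\tau$, after those for $S_u\cap S_{u'}$ are replaced by the values in $R(u')$.
\end{enumerate}
Let $Y$ be the number of good triples.

No record of $\tau$ sees an entry of $R(u')$. So, as in Proposition~\ref{prop:prob}, a fixed triple is good with probability at most $w(\tau)$. A good triple is determined by the WD of $\tau$ with $u$ marked, the time of $u$, and the record $u'$. There are at most $mH^2$ choices for the last two. The marked WDs in which $u$ is the sink have total weight $W$. The others have total weight at most $W^2$, by Proposition~\ref{prop:cut} applied to $u$ and the sink. This gives the bound on $\bE[Y]$.

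Now fix a history $\sigma$. At most $mH$ segments have a single record. Given a segment $v_0,\dots,v_k$ with $k\ge1$, let $\rho=\sigma\cup\{v_1,\dots,v_k\}$ and $\tau=\rho(v_k)$. Then $v_0\notin\tau$. Proposition~\ref{prop:segment}, applied to $v_1,\dots,v_k$, shows that these records lie in $\tau$, that all records of $\tau$ other than $v_1$ are valid, and that $v_1$ sees $X^\sigma$. Since $v_0$ is linked to $v_1$, the triple $(\tau,v_1,v_0)$ is good. It determines the segment: as $\sigma$ is a prefix of $\rho$, the records of $\tau$ reachable from $v_1$ are exactly $v_1,\dots,v_k$.
\end{proof}

\begin{proposition}\label{prop:algB}
Let $Z\ge\max(mn,H,W)$. Algorithm~\ref{alg:chain} can be run using $\poly(Z)$ processors, in time $O((T+\log^2Z)\log N)$ on an EREW PRAM or $O((T+\log Z)\log N)$ on a CRCW PRAM. It fails to find a configuration avoiding $\cB$ with probability at most $2/Z+P(R\text{ is not $(H,N)$-tame})$.
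\end{proposition}
\begin{proof}
A supply path is determined by its set of records, so we may assume that $N\le2^H$. There are then at most $Z+1$ phases. By Proposition~\ref{prop:segcount}, with probability at least $1-1/Z$ no phase has more than $3Z^6$ segments. We abort if this bound is exceeded.

In each phase we call the checker on $X^\sigma$ and on one modified configuration for each new record. This finds all links, and all first records of chains, in $O(T+\log Z)$ time. A segment whose number of links lies in $(2^j,2^{j+1}]$ is, in a unique way, a segment with $2^j$ links followed by a segment with at most $2^j$ links. So we can double the length by joining all pairs with a common endpoint and testing the condition on the variables. A segment has fewer than $H$ links, so $\lceil\log_2H\rceil$ doubling steps list all of them. The family $\mathcal C$ is then an MIS in a graph of size $\poly(Z)$.

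On an EREW PRAM, each doubling step takes $O(\log Z)$ time and the MIS takes $O(\log^2Z)$ time.

On a CRCW PRAM, the test for a joined pair is a conjunction over variables and triples of records, so it takes constant time. Instead of compacting the list, we write each newly found segment to a uniformly random slot of an array with about $Z^c$ slots, and abort if two segments choose the same slot. Each doubling step then takes $O(1)$ time, and the MIS takes $O(\log Z)$ time. For suitable constants, the probability of a collision or an MIS failure in any phase is at most $1/Z$.

Correctness follows from Corollary~\ref{cor:phases}.
\end{proof}

\begin{theorem}\label{thm:mainB}
Suppose that $p$ satisfies the assignability criterion with weights $\mu$, and let $Z\ge mn+\sum_B\mu(B)$. Then a configuration avoiding $\cB$ can be found whp using $\poly(Z)$ processors, in time $O((T+\log^2Z)\log Z)$ on an EREW PRAM or $O((T+\log Z)\log Z)$ on a CRCW PRAM.
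\end{theorem}
\begin{proof}
We have $W\le\sum_B\mu(B)\le Z$. Argue as in Theorem~\ref{thm:mainA}, using Proposition~\ref{prop:algB} in place of Proposition~\ref{prop:algA}.
\end{proof}

Together with (\ref{eq:c2}), this proves parts (b) and (c) of Theorem~\ref{thm:asym}.

\section{Between the LLL and Shearer criteria}\label{sec:shearer}
A vector $q$ satisfies \emph{Shearer's criterion} if, for every $\mathcal A\subseteq\cB$, the sum of $\prod_{B\in I}(-q(B))$ over all sets $I\subseteq\mathcal A$ with no two distinct dependent members is positive. We use three published facts.
\begin{enumerate}
\item[(S1)] If $q$ satisfies the criterion and $0\le q'\le q$, then so does $q'$ \cite{Shearer}.
\item[(S2)] If each bad event is dependent with at most $\Delta\ge2$ others, then every constant vector with value less than $(\Delta-1)^{\Delta-1}/\Delta^\Delta$ satisfies the criterion \cite{Shearer}.
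\item[(S3)] If $(1+\epsilon)q$ satisfies the criterion, then $\sum_{\tau\in\Gamma}w_q(\tau)\le n/\epsilon$; see \cite{KS} and \cite[Section 2.4]{HH}.
\end{enumerate}

\subsection{An interpolating bound}
Outside the LLL criterion we use the slack to bound the size of a history. We then pay only for the amount by which the criterion fails.

\begin{theorem}\label{thm:interp}
Let $\epsilon\in(0,1]$ and $\delta\ge0$. Suppose that $(1+\epsilon)p$ satisfies Shearer's criterion, and that $p/(1+\delta)$ satisfies the assignability criterion with weights $\mu$. Let $Z\ge mn/\epsilon+\sum_B\mu(B)$ and $Z'\ge Z+W'$. Then the conclusions of Theorems~\ref{thm:mainA} and~\ref{thm:mainB} hold for these values of $Z'$ and $Z$, with the run-times multiplied by $1+\delta/\epsilon$.
\end{theorem}
\begin{proof}
By (S3) we have $W\le n/\epsilon\le Z$. Let $Z_0$ be a sufficiently large constant power of $Z$, and set
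$$
H=\lceil 3\epsilon^{-1}\ln(3Z_0^2)\rceil,\qquad N=\lceil(1+\delta)^HHZ_0^2\rceil .
$$

Since $(1+\epsilon/2)(1+\epsilon/3)\le1+\epsilon$, facts (S1) and (S3) give $\sum_{\tau\in\Gamma}w(\tau)(1+\epsilon/2)^{|\tau|}\le3n/\epsilon\le 3Z_0$. Also $1+\epsilon/2\ge e^{\epsilon/3}$. So the probability that some $\tau\in\Gamma^R$ has $|\tau|>H$ is at most $3Z_0e^{-\epsilon H/3}\le1/Z_0$.

Theorem~\ref{thm:paths}, applied to $q=p/(1+\delta)$, gives
$$
\sum_{\tau\in\Gamma,\ |\tau|\le H}w(\tau)\pi(\tau)\le(1+\delta)^HHZ_0\le N/Z_0 .
$$
By Proposition~\ref{prop:prob} and Markov's inequality, $R$ is therefore $(H,N)$-tame with probability at least $1-2/Z_0$. We have $H\le\poly(Z)$ and $\log N=O((1+\delta/\epsilon)\log Z)$. Now apply Propositions~\ref{prop:algA} and~\ref{prop:algB}, with suitable constant powers of $Z'$ and $Z$ as their parameters.
\end{proof}

If nothing is known about $\delta$, we can take $N=2^H$ in this proof and omit $\mu$. Algorithm~\ref{alg:union} then gives a run-time of $O(\epsilon^{-1}\log^2Z')$ for $T=O(\log(mn))$, which is of the form obtained in \cite{HH}.

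\begin{proof}[Proof of Theorem~\ref{thm:symshearer}]
Let $p^*=(\Delta-1)^{\Delta-1}/\Delta^\Delta$, so that $\frac1{e\Delta}\le p^*\le\frac1{e(\Delta-1)}$. Take $p(B)=p^*/(1+\epsilon)$ for all $B$. By (S2), the vector $(1+\epsilon/2)p$ satisfies Shearer's criterion. With $\delta=2/(\Delta-1)$ we have $p(B)/(1+\delta)\le\frac1{e(\Delta+1)}$. So $p/(1+\delta)$ satisfies the assignability criterion with $\mu(B)=1/(\Delta+1)$. By (S3) we have $W\le2n/\epsilon$, and hence $W'\le 2e\Delta W=O(mn/\epsilon)$. Theorem~\ref{thm:interp}, with slack $\epsilon/2$, now gives the first claim.

For the second claim, note that
$$
\ln(e\Delta p^*)=1+(\Delta-1)\ln(1-1/\Delta)=\sum_{k\ge1}\frac{\Delta^{-k}}{k(k+1)}\ge\frac1{2\Delta}.
$$
So $(1+\frac1{2\Delta})\frac1{e\Delta}\le p^*$, and we may take $\epsilon=\frac1{2\Delta}$.
\end{proof}

\subsection{What remains open}\label{sec:open}
The natural remaining question is whether Shearer's criterion with $\epsilon$-slack always allows time polylogarithmic in $mn/\epsilon$ on $\poly(mn/\epsilon)$ processors. We have not settled this, even for the full cluster-expansion criterion.

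Counting supply paths cannot settle it. Let $X_3$ take each of the values $1$ and $2$ with probability $\frac1{2(1+2\epsilon)}$, and the value $0$ otherwise. For $a=1,2$, let $B_a$ be the event $X_3=a$, with $S_{B_a}=\{a,3\}$. Shearer's criterion holds with $\epsilon$-slack. With constant probability, the Resampling Algorithm performs at least $1/\epsilon$ resamplings, and given this their labels are independent and uniform. The number of supply paths at least doubles across any three consecutive resamplings whose labels alternate. So with constant probability there are $2^{\Omega(1/\epsilon)}$ supply paths. This particular instance is easily solved by independent trials, so it shows only that a positive answer would need a further idea.

\end{document}
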